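# Proximity graphs by list filtering: a short proof of the Lu–Tao theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Tao proved that $n$ points of aspect ratio $\Delta$ in a metric of constant doubling dimension $\lambda$ have a $(1+\varepsilon)$-proximity graph with $O(\varepsilon^{-\lambda}n\log\Delta)$ edges and query time $O(\varepsilon^{-\lambda}\log^2\Delta)$, and that it can be built in near-linear time. We prove this from the definitions with a nine-line algorithm and two short inductions. The algorithm only filters lists, and it runs in deterministic time $O(\varepsilon^{-\lambda}n\log\Delta)$. As supplements, we give a short derivation of their Euclidean theorem and show that the edge bound is tight, which answers a question of theirs.

## 1. Introduction

### Definitions and the theorem

We use the model of Lu and Tao [LT]. Let $(\mathcal M,D)$ be a metric space in which a distance takes constant time to evaluate. Its doubling dimension $\lambda$ is a constant: every ball is covered by at most $2^\lambda$ balls of half the radius. Let $P\subseteq\mathcal M$ have $n\ge2$ points, let $\Delta$ be the ratio of its largest to its smallest interpoint distance, and let $0<\varepsilon\le1$. Logarithms have base 2, and in asymptotic bounds $\log\Delta$ means $\max(1,\log\Delta)$.

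A point $p\in P$ is *good* for a query $q\in\mathcal M$ if $D(p,q)\le(1+\varepsilon)\min_{t\in P}D(t,q)$.

*Greedy search* in a directed graph on $P$ repeatedly moves to the out-neighbor closest to $q$. It stops when no out-neighbor is strictly closer than the current vertex.

The graph is a *$(1+\varepsilon)$-proximity graph* if greedy search stops at a good point for every query and every start vertex. It has *query time* $Q$ if, in addition, the current vertex is good whenever the search is cut off after $Q$ distance evaluations.

**Theorem 1.** *There is a $(1+\varepsilon)$-proximity graph on $P$ with $O(\varepsilon^{-\lambda}n\log\Delta)$ edges and query time $O(\varepsilon^{-\lambda}\log^2\Delta)$. It can be built deterministically in $O(\varepsilon^{-\lambda}n\log\Delta)$ time, without knowing $\lambda$ or $\Delta$.*

This is the main theorem of [LT] (their Theorem 1.1), where the construction time is stated as $\varepsilon^{-\lambda}n\operatorname{polylog}(n\Delta)$.

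### Previous proofs

Indyk and Xu [IX] obtained the size and query bounds for a version of DiskANN with an $O(n^3)$-time construction. The difficulty in Theorem 1 is the near-linear construction. We know of two earlier routes to it.

* **Lu and Tao [LT]** join each point to the nearby points of a net at every scale. They compute the nets with an algorithm of Har-Peled and Mendel [HM]. They find the edges by repeated queries, deletions and reinsertions in the dynamic nearest-neighbor structure of Cole and Gottlieb [CG]. This takes $O(\varepsilon^{-\lambda}n\log n\log\Delta)$ time. They analyze the search through a navigability criterion and a "log-drop" lemma.
* **Har-Peled, Raichel and Robson [HRR, §3]** give the shortest earlier argument we know. They read the edges off a well-separated pair decomposition, citing both its fast construction and a bound on the number of pairs containing each point. They work in $\mathbb R^d$, where their analysis also saves a factor $\log(1/\varepsilon)$ in query time. Their extension to doubling metrics uses [HM] and has $\varepsilon^{-O(\lambda)}$ in place of $\varepsilon^{-\lambda}$.

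The linear-size structures of [HRR, §4] and [GHSV] use other search rules. Under the definition above, linear size is impossible in general [LT, Theorem 1.2].

### What is new

Section 2 is a complete proof of Theorem 1 and cites nothing. It makes two simplifications.

1. **The graph is its own construction tool.** The in-neighbor list of a net point is obtained by filtering one in-neighbor list from the previous scale. The same scan selects the net. No separate net algorithm, pair decomposition, nearest-neighbor structure or closest-pair estimate is needed. This also saves the factor $\log n$.
2. **Hop $i$ of the search is compared with round $i$ of the construction.** One induction then gives correctness and query time together. There is no navigability criterion, no choice of a scale for each hop, and no case analysis by distance.

The edge rule is that of [LT], up to constants. Finding neighbors within lists inherited from a coarser scale is a familiar device in net hierarchies and cover trees [GGN, HM, BKL]. Here the lists hold all data points of a ball, so they are themselves the output. The search invariant is in the spirit of navigating nets [KL].

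Sections 3 and 4 contain the two supplements. Neither is needed for Theorem 1.

## 2. Proof of Theorem 1

Put $K=7/\varepsilon$ and write $B(x,\rho)=\{p\in P: D(p,x)\le\rho\}$. Each point $p$ holds a pointer $L[p]$ to a list of points. Lists are never modified or copied, so assigning to $L[p]$ takes constant time.

```
BUILD(P, ε)
1  pick any s ∈ P;  r ← max{ D(s,p) : p ∈ P };  L[p] ← P for all p ∈ P
2  repeat                                           (one round)
3      unmark all points
4      for each y ∈ P in turn, if y is unmarked:    (y is a center)
5          N ← { p ∈ L[y] : D(p,y) ≤ Kr }
6          add the edge p → y for each p ∈ N other than y
7          for each p ∈ N with D(p,y) ≤ r:  mark p and set L[p] ← N
8      r ← r/2
9  until every point was a center in this round
```

Number the rounds $0,\dots,h-1$, and let $r_i=r_0/2^i$ be the radius used in round $i$. Line 1 ensures $\operatorname{diam}P\le2r_0$.

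**Lemma 1 (construction).** *BUILD makes $h\le\log\Delta+2$ rounds, takes $O(\varepsilon^{-\lambda}nh)$ time, and produces out-degrees $O(\varepsilon^{-\lambda}h)$. In round $i$, every point of $P$ is within $r_i$ of a center, and each center $y$ receives an edge from every other point of $B(y,Kr_i)$.*

*Proof.* We claim that at the start of a round with radius $r$,
$$B(p,Kr)\subseteq L[p]\subseteq B(p,3Kr)\qquad\text{for all }p\in P.\tag{1}$$
This holds in round 0 because $\operatorname{diam}P\le2r_0$.

Suppose it holds at the start of some round. A center $y$ is unmarked when it is reached, so $L[y]$ has not yet changed in this round. By the left inclusion, $N=B(y,Kr)$. Thus $y$ receives the stated edges and marks exactly $B(y,r)$.

Every point $p$ is marked during the round. It therefore ends the round with $L[p]=B(y,Kr)$ for some center $y$ with $D(p,y)\le r$. Hence
$$B(p,(K-1)r)\subseteq L[p]\subseteq B(p,(K+1)r).$$
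Since $K\ge2$, this gives (1) for $r/2$ and proves the claim.

Once $r$ is below the smallest interpoint distance, every point is a center. As $r_0\le\operatorname{diam}P$, this gives $h\le\log\Delta+2$.

For the cost, fix a round and a point $p$. By the right inclusion in (1), every center that reads $p$ in line 5 lies in $B(p,3Kr)$. Applying the doubling property $\lceil\log 6K\rceil$ times covers this ball by at most $(12K)^\lambda$ balls of radius at most $r/2$. Each of them holds at most one center, because a center marks all points within distance $r$.

So $p$ is read $O(\varepsilon^{-\lambda})$ times per round. Each reading accounts for constant time in lines 5–7 and for at most one edge out of $p$. This proves the time and degree bounds. Repeated edges can be removed in linear time by scanning the adjacency lists with one Boolean array. ∎

**Lemma 2 (search).** *Let $q\in\mathcal M$ and $p_0,\dots,p_h\in P$. Suppose each $p_{i+1}$ is at least as close to $q$ as $p_i$ and all out-neighbors of $p_i$. Then $p_h$ is good.*

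*Proof.* Suppose not. Then no $p_i$ is good. Let $t\in P$ be nearest to $q$, and put $\delta=D(t,q)$. Let $y_i$ be a center of round $i$ within $r_i$ of $t$. In the last round every point is a center, so we take $y_{h-1}=t$.

We show by induction that
$$D(p_i,t)\le 6r_i/\varepsilon\qquad(0\le i<h).\tag{2}$$
For $i=0$ this follows from $\operatorname{diam}P\le2r_0$. Given (2), we have $D(p_i,y_i)\le6r_i/\varepsilon+r_i\le Kr_i$. So $y_i$ is $p_i$ or an out-neighbor of $p_i$, and therefore
$$(1+\varepsilon)\delta<D(p_{i+1},q)\le D(y_i,q)\le\delta+r_i.\tag{3}$$
The two ends of (3) give $\delta<r_i/\varepsilon$. Hence
$$D(p_{i+1},t)\le D(p_{i+1},q)+\delta\le2\delta+r_i\le3r_i/\varepsilon=6r_{i+1}/\varepsilon,$$
which completes the induction.

For $i=h-1$ we have $y_i=t$, so (3) gives $(1+\varepsilon)\delta<\delta$, a contradiction. ∎

*Proof of Theorem 1.* Lemma 1 gives the size and the construction time. Let $p_0,p_1,\dots$ be the vertices visited by greedy search, with the last one repeated after the search stops. This sequence satisfies the hypothesis of Lemma 2. So $p_h$ and all later vertices are good, including the one at which the search stops. Reaching $p_h$ requires scanning at most $h$ adjacency lists, which costs $O(\varepsilon^{-\lambda}h^2)$ distance evaluations. ∎

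## 3. Supplement: the Euclidean theorem

In $\mathbb R^d$ with $d$ constant, comparing volumes bounds the number of centers in $B(p,3Kr)$ by $O(K^d)$. So Lemma 1 holds with $d$ in place of $\lambda$. Volume also gives $d\le\lambda$, so the next theorem implies [LT, Theorem 1.3].

**Theorem 2.** *For $P\subset\mathbb R^d$, a randomized algorithm builds in $O(\varepsilon^{-d}n\log\Delta)$ time a $(1+\varepsilon)$-proximity graph with $O(\varepsilon^{-d}n)$ edges. For any chosen constant $c$, with probability at least $1-n^{-c}$ its query time is $O(\varepsilon^{-d}\log^2\Delta+\varepsilon^{1-d}\log n\log^2\Delta)$.*

The sampling and the union bound below are from [LT]. Keeping the shortest edge in each cone goes back to Yao [Y] and, for this problem, to Arya and Mount [AM]. Our simplification is to thin the graph we already have. A convexity argument then replaces the separate $\theta$-graph construction of [LT] and its trigonometric analysis.

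*Proof.* Let $G=\mathrm{BUILD}(P,\varepsilon/2)$, so that now $K=14/\varepsilon$. Tile $\mathbb R^d$ by cubes of diameter $\varepsilon/7$. By volume, $O(\varepsilon^{1-d})$ of them meet the unit sphere. Assign each edge $p\to y$ to the cube containing $(y-p)/|y-p|$, found by rounding coordinates. Let $G^-$ keep one shortest out-edge for each vertex and cube.

Draw $\lceil n/h\rceil$ points of $P$ independently and uniformly, and call them *hubs*. In the output graph $H$, hubs keep their out-edges from $G$, and all other vertices keep those from $G^-$. A hub has out-degree $O(\min(n,\varepsilon^{-d}h))$, and any other vertex has out-degree $O(\varepsilon^{1-d})$. The size and time bounds follow.

*Correctness.* Suppose $p$ is not good for $q$, and let $t\in P$ be nearest to $q$. Put
$$\delta=|t-q|,\qquad \ell=|p-t|,\qquad e=|p-q|-\delta>\varepsilon\delta.$$
Then $\ell\le e+2\delta<3e/\varepsilon$.

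Take the last round $i$ with $\ell\le12r_i/\varepsilon$; round 0 satisfies this inequality. Let $y$ be a center of round $i$ within $r_i$ of $t$, taking $y=t$ if $i=h-1$. If $i<h-1$, then $\ell>6r_i/\varepsilon$. In both cases $|y-t|\le\varepsilon\ell/6$, and in particular $y\ne p$. Since $|p-y|\le\ell+r_i\le Kr_i$, the edge $p\to y$ is in $G$. Its length is at most $7\ell/6$.

Let $p\to z$ be the edge of $G^-$ in the same cube. Prolong it to a point $z'$ with $|z'-p|=|y-p|$. Then $|z'-y|\le(\varepsilon/7)(7\ell/6)=\varepsilon\ell/6$, so
$$|z'-q|\le\delta+\varepsilon\ell/3<\delta+e=|p-q|.$$
The point $z\neq p$ lies on the segment $pz'$, so $|z-q|<|p-q|$ by convexity. As $G^-\subseteq H$, greedy search in $H$ cannot stop at $p$.

*Query time.* Break ties by a fixed order on $P$. A greedy path in $G^-$ is determined by its start and by the position of $q$ relative to the $\binom n2$ bisecting hyperplanes of $P$. An arrangement of $m$ hyperplanes in $\mathbb R^d$ has $O(m^d)$ faces of all dimensions [M, Chapter 6]. So there are $O(n^{2d+1})$ such paths, and they do not depend on the hubs.

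Let $w=\lceil c'h\ln n\rceil$. A fixed set of $w$ vertices contains no hub with probability at most $(1-w/n)^{n/h}\le n^{-c'}$. Choose the constant $c'$ large enough. By a union bound, with probability at least $1-n^{-c}$ no greedy path in $G^-$ begins with $w$ non-hubs. In that event no greedy path in $H$ contains $w$ consecutive non-hubs, since they would begin a greedy path in $G^-$.

The successive hubs on a greedy path in $H$ satisfy the hypothesis of Lemma 2 for $G$. So the $(h+1)$-st hub, if reached, is good. Until it reaches that hub or stops, the search scans at most $h$ hubs and $(h+1)w$ other vertices. This costs $O(\varepsilon^{-d}h^2+\varepsilon^{1-d}h^2\log n)$. ∎

## 4. Supplement: the edge bound is tight

Lu and Tao prove separate lower bounds of $\Omega(n\log\Delta)$ and roughly $\Omega(\varepsilon^{-\lambda}n)$ edges. They ask whether $O(\varepsilon^{-\lambda}n+n\log\Delta)$ edges always suffice [LT, §1.3]. The answer is no; to our knowledge this is new. We combine the ideas of their two examples: a dense cluster, and a single shortened distance (which they trace to [HM]).

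**Theorem 3.** *Let $\lambda\ge1$ be an integer, let $\varepsilon\le1/16$, and let $n,m$ be integers with $1\le\log n\le m\le\varepsilon^\lambda n$. Some finite metric space of doubling dimension at most $\lambda$ contains an $n$-point set with $\log\Delta=\Theta(m)$ on which every $(1+\varepsilon)$-proximity graph has at least $(16\varepsilon)^{-\lambda}nm/2$ edges.*

In this range, both the size and the construction time in Theorem 1 are therefore optimal up to a constant factor.

*Proof.* Let $T_k$ be the set of words of length $k$ over $2^\lambda$ letters. Give distinct words distance $2^{-j}$, where $j$ is the length of their longest common prefix. This is an ultrametric with distances between $2^{1-k}$ and $1$. Every subset of it has doubling dimension at most $\lambda$: a ball consists of the words with a given prefix, and we split it by the next letter.

Choose $k\ge1$ with $1/(16\varepsilon)<2^k\le1/(8\varepsilon)$, and put $s=|T_k|=2^{k\lambda}$. Then $ms\le n/8$. The space consists of disjoint blocks $X_0,\dots,X_{2m}$:

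* $X_0$ is a copy of any $n-ms\ge n/2$ points of $T_{\lceil\log n\rceil}$.
* For $j\ge1$, $X_j$ is a copy of $T_k$ scaled by $4^{j-1}$.
* For $i<j$, points of $X_i$ and $X_j$ are at distance $4^j$.

This is again an ultrametric. Now, for each even $j\ge2$, match $X_{j-1}$ bijectively with $X_j$. Shorten the distance of each matched pair from $4^j$ to $(1-\varepsilon)4^j$.

*The result is a metric.* A triangle contains at most one matched pair. If that pair lies in $X_{j-1}\cup X_j$, all three original side lengths are at least $4^{j-2}2^{1-k}\ge\varepsilon4^j$. An ultrametric triangle has sides $a=b\ge c$, and shortening one side by at most $c$ preserves the triangle inequalities.

*Its doubling dimension is at most $\lambda$.* A ball contained in one block is covered as above. For any other ball, let $X_j$ be the highest block it meets. Its radius $\rho$ is at least $(1-\varepsilon)4^j$. Both $X_j$ and $X_0\cup\dots\cup X_{j-1}$ have diameter at most $4^{j-1}\le\rho/2$, so two balls of radius $\rho/2$ cover it.

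*The data set.* Let $P=X_0\cup X_1\cup X_3\cup\dots\cup X_{2m-1}$. It has $n$ points, diameter $4^{2m-1}$, and smallest distance in $[1/n,1]$. Hence $\log\Delta=\Theta(m)$.

*The forced edges.* Take $p\in X_0$ and $y\in X_{j-1}$ with $j\ge2$ even. Let the query $q\in X_j$ be the point matched to $y$. Then $D(y,q)=(1-\varepsilon)4^j$, every other point of $P$ is at distance at least $4^j$ from $q$, and $D(p,q)=4^j$.

Since $(1+\varepsilon)(1-\varepsilon)<1$, the point $p$ is not good, so greedy search from $p$ must move. Only $y$ is strictly closer to $q$, so $p\to y$ must be an edge. This forces $|X_0|\,ms\ge(16\varepsilon)^{-\lambda}nm/2$ edges. ∎
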